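\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\av}{av}
\numberwithin{equation}{section}

\begin{document}
\title{Strict Concavity of the Mean LCS-Function\\ and the Flat Pieces of Optimal Alignment Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take two independent iid strings with a common law on $k\ge2$ letters. We prove that the limiting length of their longest common subsequences is a strictly concave function of the ratio of the two lengths on the whole interval $[1/k,k]$. Outside this interval the shorter string is typically a subsequence of the longer one. This confirms a conjecture of Amsalu, Houdr\'e and Matzinger, and it implies that all optimal alignments of two strings of length $n$ stay within $o(n)$ of the diagonal.

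The result follows from a theorem valid for any two finite alphabets, any two letter distributions and any scoring function. The limiting score can have a flat piece only where it equals the score obtainable when the order of the letters is ignored.
\end{abstract}

\section{Introduction}
A common subsequence of two finite strings is a string which can be obtained from each of them by deleting letters. One of maximal length is a Longest Common Subsequence (LCS). Pairing the retained letters, and placing the deleted ones opposite gaps, gives an alignment, called optimal when it comes from a LCS. Such alignments, and their variants with general scores, are standard tools for comparing biological sequences and texts.

Let $(X_i)$ and $(Y_j)$ be independent iid sequences, uniform on $k$ letters. Chv\'atal and Sankoff \cite{CS} showed that the expected length of the LCS grows linearly, and Alexander \cite{Al} obtained a rate of convergence which also covers unequal lengths. The limit
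$$\gamma_k(p):=\lim_{n\to\infty}\frac1n\,\E|LCS(X_1\ldots X_{\lfloor n-np\rfloor};Y_1\ldots Y_{\lfloor n+np\rfloor})|,\qquad -1<p<1,$$
is the \emph{mean LCS-function}. It is even and concave, so it is maximal on an interval $[-p_M,p_M]$.

On the basis of simulations, Amsalu, Houdr\'e and Matzinger \cite{AHM} conjectured that $p_M=0$ and that $\gamma_k$ is strictly concave near the origin. The question governs the macroscopic form of optimal alignments. Houdr\'e and Matzinger \cite{HM} proved that these alignments stay in a cone around the diagonal, with slopes between $0.72$ and $1.39$ for uniform binary strings. They also showed that strict concavity would shrink this cone to the diagonal itself.

We prove the conjecture for every $k$, for every common letter distribution, and on the largest possible interval (Theorem~\ref{lcs}). Closeness to the diagonal follows (Theorem~\ref{diag}). Both are deduced from Theorem~\ref{general}, which concerns arbitrary scores and laws and shows that a flat piece can only occur where an explicit linear programming bound is attained. The results are qualitative. They give no lower bound on the curvature, and they do not address differentiability.

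An alignment score is a last passage time, and for independent weights there has been recent progress on the corresponding question. Durrett and Liggett \cite{DL} found long ago that percolation of extremal weights creates flat edges. A preprint of OpenAI \cite{OA} gives a proof of strict convexity for planar first passage percolation with exponential weights. Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} announce an extension to the iid corner growth model. These works do not cover alignments, where $2n$ letters generate $n^2$ weights and one letter acts on a whole row or column. This dependence has real effects: for two \emph{different} binary laws the mean LCS-function can be constant near the origin (Section~\ref{examples}).

Our proof shares its starting point with \cite{OA}. One considers nearly optimal paths along the two ends of a flat piece, and measures their defect against a Busemann-type function, in the spirit of Newman \cite{Ne}. Block decompositions are used as in \cite{HM,LMT}, and Lemma~\ref{count} is an estimate of greedy lattice animal type \cite{CGGK}. The descent through scales in Subsection~\ref{descent} and the replacement argument in Subsection~\ref{final} appear to be new.

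Section~\ref{ideas} outlines the argument, and Section~\ref{statements} states the results. Section~\ref{examples} gives examples. Section~\ref{proofs} contains the proofs.

\section{Main Ideas}\label{ideas}
View an alignment as a monotone lattice path, and let $L(a,z)$ be the best score from $a$ to $z$. Suppose that the limiting score is linear exactly for slopes in $[s_1,s_2]$.

\paragraph{I) Two cheap paths which cross.}
The cost of a path is the loss incurred by following it, instead of an optimal route, on the way to a distant reference point. By flatness, long optimal paths of slopes $s_1$ and $s_2$ are both cheap. Where a cheap steep path crosses a cheap shallow one, every path of intermediate direction can be rerouted through the crossing. Then $L(a,z)$ is nearly a function of $a$ plus a function of $z$. Call the error the \emph{interaction}.

\paragraph{II) A path of extreme slope cannot steer.}
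No long stretch of a cheap path has slope much above $s_2$. A cheap path of mean slope $s_2$ is therefore almost straight, and it sees typical pairs of substrings. It follows that typical boxes contain cheap paths of both kinds, and so have small interaction. A small interaction in turn lets us move the reference point closer and repeat the argument at a smaller scale.

\paragraph{III) Exceptional boxes.}
At each scale some boxes have large interaction, and discarding them may move the slope of what remains away from $s_2$. We show that their frequency is at most proportional to the variation of the slope. Variation, however, allows us to select a steeper stretch. This gain pays for the loss, and the descent continues until the interaction is $o(1)$.

\paragraph{IV) Using the letters.}
When the interaction vanishes, the effect of replacing a block of $X$ by a word $W$ does not depend on $Y$. But $W$ can be chosen to look typical while being ideally ordered for the part of $Y$ which faces the block. These two facts are compatible only if ideal ordering brings no advantage.

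\section{Statements of Results}\label{statements}
Let $(X_i)_{i\in\Z}$ and $(Y_j)_{j\in\Z}$ be independent iid sequences with laws $\mu$ and $\nu$ on finite alphabets, every letter having positive probability. Let $S(a,b)$ be any real scoring function. For words $V$ and $W$, the optimal score is
$$L(W;V):=\max\sum_{l}S(W_{i_l},V_{j_l}),$$
the maximum being over all $i_1<i_2<\cdots$ and $j_1<j_2<\cdots$. The LCS corresponds to $S(a,b)={\bf 1}_{a=b}$. For $x,y\ge0$, superadditivity gives a concave, homogeneous limit
$$g(x,y):=\lim_{n\to\infty}\frac1n\,\E L(X_1\ldots X_{\lfloor nx\rfloor};Y_1\ldots Y_{\lfloor ny\rfloor}).$$

{\bf Let $\bar g$ be the score obtainable when order is ignored}:
\begin{equation}\label{gbar}
\bar g(x,y):=\max\Big\{\sum_{a,b}\pi_{ab}S(a,b):\ \pi_{ab}\ge0,\ \sum_b\pi_{ab}\le x\mu_a,\ \sum_a\pi_{ab}\le y\nu_b\Big\}.
\end{equation}
This function is piecewise linear. Counting the aligned pairs of each type, and using the law of large numbers, gives $g\le\bar g$.

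\begin{theorem}\label{general}
For all $\mu$, $\nu$ and $S$, if $g$ is linear on a convex cone with nonempty interior, then $g=\bar g$ on that cone.
\end{theorem}

For the LCS with a common law, the set where $g=\bar g$ can be computed.

\begin{theorem}\label{lcs}
Let $\mu=\nu$ be any law on $k\ge2$ letters. Let $S(a,a)=1$, and let $S(a,b)<1$ for $a\ne b$. Then $p\mapsto g(1-p,1+p)$ is strictly concave on
$$\Big[-\frac{k-1}{k+1},\ \frac{k-1}{k+1}\Big],$$
and equals $1-|p|$ outside this interval. In particular this holds for $\gamma_k$, and $p_M=0$.
\end{theorem}

Thus the strict concavity required in Conditions 1 and 4 of \cite{AHM} always holds.

{\bf Let $D^n(v,\varepsilon)$ be the event that all optimal alignments are close to the diagonal.} More precisely, on this event every pair $(i,j)$ used by an optimal alignment of $X_1\ldots X_{\lfloor nv_1\rfloor}$ and $Y_1\ldots Y_{\lfloor nv_2\rfloor}$ lies within distance $\varepsilon n$ of the segment from $0$ to $nv$.

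\begin{theorem}\label{diag}
Let $g(v)<\bar g(v)$ and $\varepsilon>0$. There is $c>0$ such that $\P(D^n(v,\varepsilon))\ge1-e^{-cn}$ for all large $n$. In the setting of Theorem~\ref{lcs}, this applies whenever $1/k<v_2/v_1<k$, and in particular to strings of equal length.
\end{theorem}

\section{Examples and the Nature of Flat Pieces}\label{examples}
A penalty for each letter aligned with a gap can be absorbed into $S$, at the price of adding a linear function to $g$. For instance, the Levenshtein distance between $W$ and $V$ is $|W|+|V|-2L(W;V)$, with $S(a,a)=1$ and $S(a,b)=1/2$ otherwise. So Theorems~\ref{lcs} and~\ref{diag} also cover the edit distance.

The assumption $\mu=\nu$ in Theorem~\ref{lcs} cannot be dropped. Consider the LCS of binary strings with $\P(X_i=1)=\P(Y_j=0)=\delta$. Call the ones of $X$ and the zeros of $Y$ \emph{rare}. Each aligned pair contains exactly one rare letter, so $g(x,y)\le\delta(x+y)$. G\'acs \cite{Ga} proved that for small $\delta$, with positive probability, the two infinite strings can be made identical by deleting only non-rare letters. By Lemma~\ref{basic}(iii) below, the bound on $g$ is then attained in some direction. By symmetry and concavity it is attained at $(1,1)$.

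Hence two strings of length $n$ typically have a common subsequence using all but $o(n)$ of their rare letters. This property survives when rare letters are turned into non-rare ones, and when non-rare letters are inserted. Use the first operation, at random, to lower the two rare frequencies to $\delta_1,\delta_2\in[\delta/2,\delta]$. Use the second to dilute both to $\delta/2$. The lengths become about $2n\delta_1/\delta$ and $2n\delta_2/\delta$. So for rare frequency $\delta/2$,
$$g(x,y)=\frac\delta2(x+y)\qquad\text{for }\frac12\le\frac yx\le2,$$
and the mean LCS-function is constant on $[-1/3,1/3]$. Here $g=\bar g$, as Theorem~\ref{general} requires.

\section{The Proofs}\label{proofs}
\subsection{Alignments as Paths}
Replacing $S$ by its positive part changes neither $g$ nor $\bar g$. After rescaling, we may thus assume $0\le S\le1$. Changing, inserting or deleting a letter then changes $L$ by at most one. In particular $g$ is nondecreasing and $1$-Lipschitz for the $\ell^1$ norm $|\cdot|$. Put $\varphi(s):=g(1,s)$.

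A \emph{path} in $\Z^2$ has steps $(1,0)$, $(0,1)$ and $(1,1)$. A diagonal step ending at $(i,j)$ scores $S(X_i,Y_j)$, and the other steps score zero. Let $S(P)$ be the score of the path $P$. For $x\le y$ coordinatewise, let $L(x,y)$ be the best score of a path from $x$ to $y$; this is the optimal score of the corresponding substrings. The graph is planar, so two paths which cross share a vertex.

We use Hoeffding's inequality in the following form. If a function $Z$ of $n$ independent letters changes by at most one when one letter changes, then $\P(Z-\E Z\ge u)\le e^{-2u^2/n}$. The estimates in the first lemma are standard (compare \cite{Al,HM,LMT}). We include the short proof since $\mu,\nu,S$ are arbitrary.

\begin{lemma}\label{basic}
Let $F(i,j):=\E L(0,(i,j))$ and $\rho(m,j):=\sqrt{(m+j)(1+\ln(1+j))}$.
\begin{itemize}
\item[(i)] $F$ is concave in each variable.
\item[(ii)] Let $m,j\ge1$. With probability at least $1-e^{-n}$, all integer sequences $0=y_0\le\cdots\le y_n\le nj$ satisfy
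$$\sum_{i=1}^nL\big(((i-1)m,y_{i-1}),(im,y_i)\big)\le\sum_{i=1}^nF(m,y_i-y_{i-1})+n\rho(m,j).$$
\item[(iii)] We have $0\le g-F\le\rho$. For large $r$, and $x\le y$ with $|y-x|\le r$,
$$\P\big(|L(x,y)-g(y-x)|>r^{4/5}\big)\le e^{-\sqrt r}.$$
\end{itemize}
\end{lemma}
\begin{proof}
Optimal paths from $(0,0)$ to $(i+1,j)$ and from $(1,0)$ to $(i,j)$ share a vertex. Exchanging their ends gives $F(i+1,j)+F(i-1,j)\le2F(i,j)$. The other variable is treated in the same way.

In (ii) there are $\binom{nj+n}{n}\le(e(1+j))^n$ sequences. By Hoeffding's inequality, each fails with probability at most $(e(1+j))^{-2n}$.

Superadditivity gives $F\le g$. Apply (ii) to an optimal path from $0$ to $(nm,nj)$, use (i), and let $n\to\infty$. This gives $g\le F+\rho$. The last claim now follows from Hoeffding's inequality.
\end{proof}

\subsection{Crossing and Counting Along a Flat Piece}
In this subsection and the next, assume that
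$$G(s):=\alpha+\beta s-\varphi(s)$$
vanishes exactly on $[s_1,s_2]$, where $0<s_1<s_2<\infty$. The function $G$ is convex and nonnegative. The vectors with slope in $[s_1,s_2]$ form the \emph{flat cone}, on which $g(x,y)=\alpha x+\beta y$.

Fix any rational $s_0\in(s_1,s_2)$. Put $\xi:=(1,s_0)$, $B_0:=2s_2+4$ and $B:=10B_0$. Fix an integer $A\ge2B$ with $A\xi\in\Z^2$ and
\begin{equation}\label{A}
(A-B)\min(s_2-s_0,s_0-s_1)>2(2+s_2)B.
\end{equation}
Constants $C,C_0,C_1,\ldots$ depend only on these choices. Let
$$\cW_t:=\{u\in\Z^2:\ |u-\lambda t\xi|\le Bt\text{ for some }\lambda\in[A,20A]\}.$$
Every $u\in\cW_t$ satisfies $(A-B)t\le u_1<21At$ and $|u_2-s_0u_1|\le(1+s_2)Bt$. In particular $\cW_t$ lies in the flat cone.

{\bf Let $M(x,t)$ be the interaction at $x$ on scale $t$}:
$$M(x,t):=\max_{\substack{a,a'\in x-\cW_t\\ z,z'\in x+\cW_t}}|L(a,z)-L(a',z)-L(a,z')+L(a',z')|.$$
Its law does not depend on $x$. It is determined by the letters $X_i,Y_j$ with $|i-x_1|,|j-x_2|\le Ct$. Our first goal is the following.

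\begin{proposition}\label{core}
There is a sequence of powers of two $t\to\infty$ along which $M(0,t)\to0$ in probability.
\end{proposition}

For a path $P$ from $p$ to $q$ and a point $z\ge q$, define the \emph{cost}
$$c_z(P):=L(p,z)-L(q,z)-S(P).$$
It is nonnegative, and additive under concatenation. We start with a combinatorial lemma.

\begin{lemma}\label{cross}
Let $\sigma^+\ge(s_0+s_2)/2$ and $\sigma^-\le(s_0+s_1)/2$. Let $P^\pm$ be paths from column $x_1-21At$ to column $x_1+21At$, staying within vertical distance $B_0t$ of the lines through $x$ with slopes $\sigma^\pm$. If $z^*$ dominates their endpoints coordinatewise, then
$$M(x,t)\le2\big(c_{z^*}(P^+)+c_{z^*}(P^-)\big).$$
\end{lemma}
\begin{proof}
Let $c$ be the sum of the two costs. By \eqref{A}, every point of $x-\cW_t$ lies above $P^+$ and below $P^-$. Every point of $x+\cW_t$ lies below $P^+$ and above $P^-$. The two paths share a vertex $o$, and $|o_1-x_1|<(A-B)t$.

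Let $Q$ be an optimal path from $a\in x-\cW_t$ to $z\in x+\cW_t$, and let $y$ be a vertex of $Q$ on the column of $o$. Suppose that $y_2\le o_2$. Then the part of $Q$ up to $y$ meets the part of $P^+$ up to $o$. Also, the part of $Q$ after $y$ meets the part of $P^-$ after $o$. Following $Q$, $P^+$, $P^-$ and $Q$ in turn gives a path from $a$ to $z$ through $o$, of cost at most $c_{z^*}(Q)+c$. If $y_2>o_2$, exchange the roles of $P^+$ and $P^-$. In both cases,
$$0\le L(a,z)-L(a,o)-L(o,z)\le c.$$
Insert this into the definition of $M(x,t)$.
\end{proof}

The next lemma says that a nearly straight path cannot meet a local event much more often than a fixed line does. Let $T=2^N$ and $C_0:=100A(1+s_2)$. A \emph{test} $(\cE,R,t)$ consists of powers of two $t\le R\le T$ and an event $\cE$ determined by the letters $X_i,Y_j$ with $|i|,|j|\le C_0R$. Write $\cE(x)$ for the translate of $\cE$ to $x\in\Z^2$, and put $[x]_t:=(x_1,t\lfloor x_2/t\rfloor)$.

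\begin{lemma}\label{count}
There is $C_1\ge1$ such that, for any deterministic family of at most $T^2$ tests, the following holds with probability tending to one as $N\to\infty$. Let $(\cE,R,t)$ be in the family and let $\ell\ge N^{10}$. Let $p_j=(i_0+jR,y_j)$, $0\le j\le\ell$, be any lattice points of $[0,T]\times[0,2s_2T]$ with $y_{j+1}-y_j\ge s_1R/2$. Then
\begin{equation}\label{counteq}
\frac1\ell\sum_{j<\ell}{\bf 1}_{\cE([p_j]_t)}\le C_1\Big(\P(\cE)+\frac1{\ell t}\sum_{j<\ell}\Big|y_{j+1}-y_j-\frac{y_\ell-y_0}\ell\Big|+N^{-3}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Fix the test, the numbers $\ell,i_0,y_0,y_\ell$, and $w\in[N^{-3},1]$ with $1/w$ a power of two. There are at most $T^C$ choices. It suffices to bound the left side by $Cw$ for all sequences for which the bracket in \eqref{counteq} is at most $w$.

Put $e_j:=(y_j-y_0-j(y_\ell-y_0)/\ell)/t$. Then $e_0=0$ and $\sum|e_{j+1}-e_j|\le w\ell$. Divide the indices $j<\ell$ into at most $2w\ell$ consecutive groups, each of size at most $1/w$. For each group, record the smallest interval with integer endpoints containing its $e_j$. The lengths of these intervals sum to at most $5w\ell$. Their left endpoints, preceded by $0$, have total variation at most $3w\ell$. Hence there are at most $e^{C_2w\ell}$ records. Given the record, all the points $[p_j]_t$ belong to a fixed set of at most $7\ell$ candidates.

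If $|j-j'|\ge C_3$, then $[p_j]_t$ and $[p_{j'}]_t$ are more than $2C_0R$ apart in \emph{both} coordinates. So if at least $C_3u$ of the events in \eqref{counteq} occur, there are $u$ candidates whose events occur and depend on disjoint sets of letters. For a given record, the probability of this is at most
$$\binom{7\ell}{u}w^u\le(7e\ell w/u)^u.$$
Take $u=\lceil(C_2+7e^2)w\ell\rceil$. The total failure probability is then at most $T^Ce^{-N^7}$, which tends to zero.
\end{proof}

\subsection{The Descent Through Scales}\label{descent}
\paragraph{Choice of the top scale.}
For small $x>0$, write $\{s:G(s)\le x\}=[s^-(x),s^+(x)]$. As $x\downarrow0$, these endpoints converge monotonically to $s_1$ and $s_2$. With $T=2^N$, put
$$\bar s^\pm:=s^\pm(T^{-1/200}),\qquad \zeta:=\frac1N+\sum_\pm|\bar s^\pm-s^\pm(T^{-1/4})|.$$
Along $N=50^j$ the differences telescope, so $\zeta$ is summable in $j$. Therefore $\zeta\log N\to0$ along a subsequence. From now on $N$ is large and belongs to this subsequence. Set
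$$h:=2\lceil100\log_2N\rceil,\qquad\omega:=\sqrt{\zeta/h},\qquad\theta_n:=2^{0.9n}T^{-0.09}.$$
Then
\begin{equation}\label{small}
\zeta/\omega\to0\qquad\text{and}\qquad h\omega\to0.
\end{equation}
Let $\delta_n\ge0$ be the smallest number such that
\begin{equation}\label{delta}
\P\big(M(0,2^n)>u\theta_n\big)\le\frac1u+\delta_n\qquad\text{for all }u\ge1.
\end{equation}
We will show that $\delta_n\le\omega$ for $N/20\le n\le N$.

\paragraph{One good pair of strings.}
By Lemma~\ref{basic}(iii), with probability tending to one,
\begin{equation}\label{apriori}
|L(x,y)-g(y-x)|\le\max(|y-x|,T^{1/25})^{4/5}
\end{equation}
for all $x\le y$ in $[-C_0T,C_0T]^2$. The tests used below are deterministic. They come in three types, each indexed by at most two integers in $[0,N]$ and one slope in $T^{-1}\Z\cap[s_1/2,2s_2]$. So there are fewer than $T^2$ of them.

Fix one realization of the strings satisfying \eqref{apriori}, and satisfying \eqref{counteq} for these tests. In this realization, fix optimal paths $\Gamma^\pm$ from $0$ to $(T,\lfloor Ts^\pm(T^{-1/4})\rfloor)$. Statements about $\Gamma^\pm$ are now deterministic, while $\P$ and $\E$ continue to refer to random strings.

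Let $\Gamma$ be one of the two paths. Let $\Gamma(i)$ be its first vertex on column $i<T$, and let $\Gamma(T)$ be its endpoint. A dyadic interval $J=[i,i+t]\subset[0,T]$ with $t=2^n$ is said to have \emph{level} $n$. We identify it with the part of $\Gamma$ from $p(J):=\Gamma(i)$ to $q(J):=\Gamma(i+t)$. Let $\sigma(J)$ be the slope of $q(J)-p(J)$, and put
$$z(J):=p(J)+8At\xi,\qquad c(J):=c_{z(J)}(J),\qquad M(J):=M([p(J)]_t+2At\xi,\,t).$$
The cost $c(J)$ is only used when $\sigma(J)\le2s_2$, in which case $z(J)\ge q(J)$.

{\bf An interval $J$ of level $n$ is cheap if $\sigma(J)\le2s_2$ and $c(J)\le N^8\theta_n$. It is blocked if $M(J)>N^4\theta_n$.}

Below, $\av$ denotes a uniform average over the dyadic subintervals of the indicated level.

\begin{lemma}\label{cheap}
Let $I$ be cheap, of level $m\ge N/25$, and let $m-2h\le r\le m$.
\begin{itemize}
\item[(i)] Every $J\subset I$ of level $r$ satisfies $\bar s^-\le\sigma(J)\le\bar s^+$.
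\item[(ii)] Let $u_{r+1},\ldots,u_m$ be positive. Call $J\subset I$ of level $r$ \emph{clear} if, for each $r<j\le m$, its ancestor $J_j$ of level $j$ satisfies $M(J_j)\le u_j\theta_j$. Then
$$\av\big(c(J){\bf 1}_{J\ \rm clear}\big)\le\theta_r\Big(N^82^{-(m-r)/10}+2\sum_{j=r+1}^mu_j2^{-(j-r)/10}\Big).$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $c_{z(I)}(J)\le c(I)$. The vectors $z(I)-p(J)$ and $z(I)-q(J)$ lie in $\cW_{|I|}$, hence in the flat cone. By \eqref{apriori}, and since $\theta_m\le|I|^{0.81}$,
$$|J|\,G(\sigma(J))\le c(I)+C|I|^{4/5}\le CN^8|I|^{0.81}.$$
Thus $G(\sigma(J))\le CN^82^{2h}T^{-0.19/25}\le T^{-1/200}$.

(ii) Let $J'$ and $J''$ be the halves of an interval $J\subset I$ of length $t>2^r$, and let $x=[p(J)]_t+2At\xi$. The endpoints of $J'$ and $J''$ lie in $x-\cW_t$. The points $z(J),z(J'),z(J'')$ lie in $x+\cW_t$. Changing the reference point for each half, and using additivity, gives
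$$c(J')+c(J'')\le c(J)+2M(J).$$
Iterate this from $I$ downwards, dropping each interval which exceeds its threshold. As costs are nonnegative, the clear intervals have total cost at most $c(I)+2\sum_j2^{m-j}u_j\theta_j$. Divide by $2^{m-r}$.
\end{proof}

The \emph{children} of an interval $I$ of level $m$ are its subintervals $I'$ of level $m-h$. Put $d(I):=\bar s^+-\sigma(I)$ on $\Gamma^+$, and $d(I):=\sigma(I)-\bar s^-$ on $\Gamma^-$. Define
\begin{align*}
V(I)&:=\av|\sigma(I')-\sigma(I)|,\qquad U(I):=V(I)+\av V(I'),\\
f(I)&:=\sum_{n=m-h+1}^m(\text{proportion of the level $n$ subintervals of $I$ which are blocked}),\\
\Phi(I)&:=d(I)-\tfrac18V(I)+\omega f(I).
\end{align*}
By the triangle inequality, for the subintervals $J$ of any level between $m-2h$ and $m$,
\begin{equation}\label{var}
\av|\sigma(J)-\sigma(I)|\le U(I).
\end{equation}

{\bf A pair of intervals $I^\pm$ on $\Gamma^\pm$, of level $m\ge N/25+2h$, is admissible if both are cheap,
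$$\Phi(I^+)+\Phi(I^-)\le\zeta,\qquad\text{and}\qquad\delta_n\le\omega\ \text{ for }m-h<n\le N.$$}

For such a pair, Lemma~\ref{cheap}(i) shows that $d\ge0$ on children and grandchildren. Hence $V\le2d$ and $\Phi\ge\frac34d+\omega f\ge0$, both on $I^\pm$ and on their children. Consequently,
\begin{equation}\label{v}
d(I^\pm)\le2\zeta,\qquad f(I^\pm)\le\zeta/\omega,\qquad v:=U(I^+)+U(I^-)+N^{-3}\le7\zeta.
\end{equation}
In particular $\sigma(I^+)=s_2+o(1)$ and $\sigma(I^-)=s_1+o(1)$. All $o(1)$ terms are uniform in $m$. Lemma~\ref{cheap}(i) also provides the lower bound on slopes needed to apply \eqref{counteq} inside $I^\pm$.

The next lemma is the central step. It matters that its bound is linear in $v$.

\begin{lemma}\label{key}
For an admissible pair of level $m$, we have $\delta_n\le Cv\le\omega$ for $m-2h<n\le m-h$.
\end{lemma}
\begin{proof}
The second inequality follows from \eqref{small} and \eqref{v}. We prove the first by downward induction on $n$, so we may assume that $\delta_j\le\omega$ for $n<j\le N$.

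We will choose, in this order, a small $\varepsilon>0$, large constants $u_0$ and $C_*$, and a large power of two $D$. None of them depends on $N$, $m$ or $n$. Within this proof, the constants $C$ do not depend on them.

Let $\kappa$ be the largest power of two with $\kappa Dv\le\varepsilon$. By \eqref{v}, $\kappa\to\infty$ and $\kappa D\le N^3$. Put
$$t:=2^n,\qquad R:=\kappa t=:2^r.$$
Note that $r\le m-h+3\log_2N$. In the first two steps, $I$ is either of $I^\pm$.

\smallskip
\emph{Step 1: at most a proportion $\varepsilon^2$ of the level $r$ intervals $J\subset I$ have $c(J)>C_*\theta_r$.}

Apply Lemma~\ref{cheap}(ii) with $u_j=u_02^{(j-r)/20}$. For $j>m-h/2$ we have $u_j\ge N^4$, so an interval exceeding its threshold is blocked. For $r<j\le m-h/2$, apply \eqref{counteq} to the test
$$\big(\{M(2A2^j\xi,2^j)>u_j\theta_j\},\,2^j,\,2^j\big),$$
and use \eqref{delta} and \eqref{var}. The proportion of level $r$ intervals which are not clear is then at most
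$$f(I)+C_1\sum_{r<j\le m-h/2}(u_j^{-1}+\omega+v)\le\frac C{u_0}+o(1).$$
This is at most $\varepsilon^2/2$ if $u_0$ is large. Lemma~\ref{cheap}(ii) bounds $\av(c(J){\bf 1}_{J\ \rm clear})$ by $Cu_0\theta_r$. Markov's inequality gives the claim for large $C_*$.

\smallskip
\emph{Step 2: a typical tube contains a path of small cost.}

Let $\sigma$ be $\sigma(I)$ rounded to a multiple of $1/R$. Let $\cT(x)$ be the event that some path $P$ from column $x_1$ to column $x_1+R$ has the following two properties:
\begin{itemize}
\item it stays within vertical distance $(B_0-1)t$ of the line through $x$ with slope $\sigma$;
\item $c_{p+8AR\xi}(P)\le C_*\theta_r$, where $p$ is its starting point.
\end{itemize}
We claim that $\P(\cT(0))\ge1-2\varepsilon$.

Let $\cE$ be the event that at least $(1-\varepsilon)D$ of the events $\cT(jR(1,\sigma))$, $0\le j<D$, occur. Then $(\cE,DR,t)$ is a test. Consider the dyadic intervals $J^*\subset I$ of length $DR$. By Step 1, all but a proportion $\varepsilon$ of them contain at most $\varepsilon D$ intervals of level $r$ with cost above $C_*\theta_r$. By \eqref{var} and $\kappa Dv\le\varepsilon$, all but a proportion $\varepsilon$ of them satisfy
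$$\sum_{J\subset J^*\text{ of level }n}|\sigma(J)-\sigma(I)|\le1.$$
When this holds, monotonicity of the path keeps $J^*$ within vertical distance $(1+2s_2)t$ of the line through $p(J^*)$ with slope $\sigma(I)$. Replacing $p(J^*)$ by $[p(J^*)]_t$, and $\sigma(I)$ by $\sigma$, moves this line by at most $t+D\le2t$.

Therefore $\cE([p(J^*)]_t)$ holds for a proportion at least $1-2\varepsilon$ of the intervals $J^*$. By \eqref{counteq} and \eqref{var},
$$1-2\varepsilon\le C_1(\P(\cE)+2\varepsilon).$$
For $\varepsilon\le1/(8C_1)$ this gives $\P(\cE)\ge1/(4C_1)$.

The events $\cT(jR(1,\sigma))$ all have the same probability, and two of them are independent when their indices differ by more than $C$. If this probability were below $1-2\varepsilon$, Chebyshev's inequality would give $\P(\cE)\le C/(\varepsilon^2D)$. For large $D$ this is a contradiction, and the claim follows.

\smallskip
\emph{Step 3: crossing the two families of tubes.}

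This step concerns random strings only. Let $\sigma^\pm$ be the slopes obtained in Step 2 from $I^\pm$. Consider the lines of slopes $\sigma^\pm$ through the points $(0,y)$ with $y\in t\Z$ and $|y|\le B_0R$. There are at most $C\kappa$ such lines.

Put $z^*:=8AR\xi$ and $C_{**}:=C_*+1/\varepsilon$. Call a line \emph{good} if some path $P$ from column $0$ to column $R$ stays within vertical distance $(B_0-1)t$ of it and has $c_{z^*}(P)\le C_{**}\theta_r$. Moving the reference point from $p+8AR\xi$ to $z^*$ changes the cost by at most $M(2AR\xi,R)$. By \eqref{delta}, this exceeds $\theta_r/\varepsilon$ with probability at most $\varepsilon+\omega$. Together with Step 2, this shows that each line is good with probability at least $1-4\varepsilon$.

Call the points of $t\Z^2\cap([R/4,3R/4]\times[0,R/2])$ \emph{sites}. There are at least $\kappa^2/4$ of them. For each sign, assign to a site the highest line of that family which is not above it. This line passes within $t$ of the site. Each line is assigned to at most one site in any column.

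Choose one path for each good line. At each site with two good lines, apply Lemma~\ref{cross} to the portions of the two paths within $21At$ columns of the site. Each step of each path is used at most $C$ times, so
\begin{equation}\label{sumM}
\sum_{x\text{ with two good lines}}M(x,t)\le C\kappa C_{**}\theta_r=CC_{**}\kappa^{1.9}\theta_n.
\end{equation}

Fix $u\ge1$. Mark the site $x$ if $M(x,t)>u\theta_n$, and let $\eta$ be the probability of a mark. Suppose that $\eta\kappa\ge1$. Two sites assigned to the same line have independent marks when their columns differ by more than $Ct$. Hence the number of marks on a line has second moment at most $\eta^2\kappa^2+C\eta\kappa\le C\eta^2\kappa^2$.

By the Cauchy--Schwarz inequality, the expected number of marked sites having a line which is not good is at most $C\sqrt\varepsilon\,\eta\kappa^2$. For small $\varepsilon$ this is at most $\eta\kappa^2/8$. The expected number of all marked sites is at least $\eta\kappa^2/4$. So \eqref{sumM} gives
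$$\eta\kappa^2/8\le CC_{**}\kappa^{1.9}/u.$$
As $\kappa\to\infty$, it follows that $\eta\le1/u$ for large $N$.

In every case, then, $\eta\le\max(1/u,1/\kappa)$. Hence $\delta_n\le1/\kappa\le2Dv/\varepsilon$.
\end{proof}

\begin{lemma}\label{select}
An admissible pair $I^\pm$ has cheap children $I_1^\pm$ with
$$\Phi(I_1^+)+\Phi(I_1^-)\le\Phi(I^+)+\Phi(I^-)+N^{-3}.$$
\end{lemma}
\begin{proof}
Let $I$ be either interval, and let $m$ be its level. Averaging over its children $I'$, put
$$f':=\av f(I'),\qquad V':=\av V(I'),\qquad\bar\Phi:=\av\Phi(I')=d(I)-\tfrac18V'+\omega f'.$$
The number $f'$ is the sum of the blocked proportions in $I$ at the levels $m-2h<n\le m-h$. Apply \eqref{counteq} to the tests $(\{M(2A2^n\xi,2^n)>N^4\theta_n\},2^n,2^n)$. With Lemma~\ref{key} and \eqref{var}, this gives
\begin{equation}\label{fprime}
f'\le Chv=o(1).
\end{equation}
In particular $4\bar\Phi\le\omega$, by \eqref{small} and \eqref{v}.

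Let $b$ be the proportion of children which are not cheap. Lemma~\ref{cheap}(ii) with $u_j=N^4$, and Markov's inequality, give
$$b\le f(I)+CN^{-4}\le\tfrac12.$$

Let $I_1$ minimize $\Phi$ among the cheap children, and put $\Phi_1:=\Phi(I_1)$. Since $\Phi\ge0$ on all children, $\Phi_1\le2\bar\Phi$ and $\av(\Phi_1-\Phi(I'))_+\le2b\bar\Phi$. Therefore
$$0\le H:=\av|\Phi(I')-\Phi_1|\le\bar\Phi-\Phi_1+\omega b.$$
Moreover,
$$\tfrac12V(I)\le\av|d(I')-\Phi_1|\le H+\tfrac18V'+\omega f'.$$
These two lower bounds on $H$ give, respectively,
\begin{align*}
\Phi_1&\le d(I)-\tfrac18V'+\omega f'+\omega b,\\
\Phi_1&\le d(I)-\tfrac12V(I)+2\omega f'+\omega b.
\end{align*}
Average them, and use \eqref{fprime} and the bound on $b$:
$$\Phi_1\le\Phi(I)-\tfrac1{16}U(I)+C\omega hv+CN^{-4}.$$
Now add over both signs. We have $U(I^+)+U(I^-)=v-N^{-3}$ and $\omega h\to0$, so the lemma follows.
\end{proof}

\paragraph{Proof of Proposition~\ref{core}.}
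Start with $I^\pm=[0,T]$. By \eqref{apriori} and the choice of the endpoints,
$$c(I^\pm)\le T\,G(\sigma(I^\pm))+CT^{4/5}\le CT^{4/5}\le\theta_N,$$
so both intervals are cheap.

Since $g$ is linear on the flat cone, its contribution to the interaction cancels. Also $\theta_n/T^{4/5}\to\infty$, uniformly for $n>N-h$. By \eqref{apriori} it follows that $f(I^\pm)=0$. By Lemma~\ref{basic}(iii) it follows that $\delta_n\le1/T$ for $N-h<n\le N$. Finally,
$$\Phi(I^+)+\Phi(I^-)\le d(I^+)+d(I^-)\le\zeta-\frac1N+\frac2T.$$
So the pair is admissible.

Apply Lemmas~\ref{key} and~\ref{select} repeatedly. There are fewer than $N$ steps, so the sum of the two values of $\Phi$ increases by at most $N^{-2}$ in total. The pair thus remains admissible as long as its level is at least $N/25+2h$. Hence $\delta_n\le\omega$ for $n=\lceil N/20\rceil$. For this $n$ we have $N\theta_n\to0$, while by \eqref{delta},
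$$\P\big(M(0,2^n)>N\theta_n\big)\le\frac1N+\omega\to0.$$
This proves the proposition. \qed

\subsection{Proofs of the Theorems}\label{final}
Keep $s_0$ and $A$ as above, and let $t\to\infty$ along the sequence of Proposition~\ref{core}. The notation of the descent is no longer needed.

Fix a power of two $m$ and a positive integer $m'$. Put $n:=20At/m$, and let
$$X:=X_1\ldots X_{nm},\qquad Y^{(j)}:=Y_{jt+1}\ldots Y_{jt+s_0nm}.$$
Write $Y:=Y^{(0)}$ and $Y':=Y^{(j_0)}$, where $j_0:=20As_0+1$. Divide $X$ into $n$ blocks of length $m$. The $4n/5$ blocks with positions in $(2At,18At]$ are the \emph{middle} blocks.

For a word $W$ of length $m'$, let $X^{i,W}$ be $X$ with its $i$-th block replaced by $W$. Put
$$r_i(W;Y):=L(X^{i,W};Y)-L(X;Y),$$
so that $|r_i|\le m+m'$.

\begin{lemma}\label{response}
Uniformly over the middle blocks $i$,
$$\P\Big(\max_W|r_i(W;Y)-r_i(W;Y')|>1\Big)\to0.$$
\end{lemma}
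\begin{proof}
Let $a_j=(0,jt)$ and $z_j=20At\xi+a_j$, so that $L(X;Y^{(j)})=L(a_j,z_j)$. Let $w=2At\xi$ and $w'=18At\xi$. By the definition of the interaction,
\begin{align*}
|L(a_0,z_0)-L(a_1,z_0)-L(a_0,w)+L(a_1,w)|&\le M(At\xi,t),\\
|L(a_1,z_0)-L(a_1,z_1)-L(w',z_0)+L(w',z_1)|&\le M(19At\xi,t).
\end{align*}
So, up to these two errors, $L(X;Y^{(0)})-L(X;Y^{(1)})$ equals a quantity which depends on $X$ only through its first and last $2At$ letters.

Now let $W$ be random, with law $\mu^{\otimes m'}$, and independent of the strings. Then $X^{i,W}$ is again iid. The same two inequalities apply to it, with $w',z_0,z_1$ shifted by $(m'-m,0)$, and they produce the same quantity. Hence $|r_i(W;Y^{(0)})-r_i(W;Y^{(1)})|$ is bounded by a sum of four variables, each distributed as $M(0,t)$.

The same holds for each of the $j_0$ successive shifts. By Proposition~\ref{core}, $r_i(W;Y)-r_i(W;Y')\to0$ in probability, uniformly in $i$. Finally, $W$ takes finitely many values, each with a fixed positive probability.
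\end{proof}

The last lemma shows that $\bar g$ is attained by suitably dependent iid words.

\begin{lemma}\label{couple}
For all $m',\ell$ there is a coupling of $W\sim\mu^{\otimes m'}$ and $V\sim\nu^{\otimes\ell}$ such that, for $u\ge6$,
$$\P\big(L(W;V)<\bar g(m',\ell)-u\big)\le3\exp\Big(-\frac{u^2}{5(m'+\ell)}\Big).$$
\end{lemma}
\begin{proof}
Let $\pi$ attain the maximum in \eqref{gbar} at $(m',\ell)$, and let $Z$ be its total mass. We may assume $Z>0$. Draw iid pairs $(a_l,b_l)_{l\ge1}$ with law $\pi/Z$.

Select each position of $W$ independently with probability $Z/m'$, and write $a_1,a_2,\ldots$ at the selected positions. Fill the other positions independently, using the law proportional to $m'\mu_a-\sum_b\pi_{ab}$. Then $W\sim\mu^{\otimes m'}$. Build $V$ in the same way from $b_1,b_2,\ldots$, with selection probability $Z/\ell$.

The claim is trivial if $Z\le u$. Otherwise put $l_0:=\lfloor Z-u/3\rfloor$. Suppose that both words have at least $l_0$ selected positions, and that $\sum_{l\le l_0}S(a_l,b_l)$ is at most $u/3$ below its mean. Then $L(W;V)\ge\bar g(m',\ell)-2u/3-1$. Apply Hoeffding's inequality to each of these three conditions.
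\end{proof}

\paragraph{Proof of Theorem~\ref{general}.}
Let $\varphi(s)=\alpha+\beta s$ on a maximal nondegenerate interval with endpoints $s_1<s_2$. We have $0\le\alpha,\beta\le1$.

Suppose first that $s_2=\infty$. Then $\varphi$, being bounded, is constant on the interval. For large $s$, every letter of the first string can be aligned greedily with a best partner. So the constant is $\sum_a\mu_a\max_bS(a,b)$. This number also bounds $\bar g(1,\cdot)$ from above, which proves the claim. The case $s_1=0$ follows by exchanging the strings.

Now assume $0<s_1<s_2<\infty$. Fix $s\in(s_1,s_2)$ and a small $\varepsilon>0$. Choose the rational slope $s_0\in(s_1,s_2)$ so that $s_0>s_2-\varepsilon$. Let $m$ be a power of two which is large in terms of $\varepsilon$, and put
$$\ell:=\lfloor s_2m\rfloor,\qquad m':=\lfloor\ell/s\rfloor.$$
Then let $t\to\infty$ as above. In this proof $C$ depends only on $s_1$ and $s_2$, and ``with high probability'' means with probability tending to one as $t\to\infty$.

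\smallskip
\emph{Most blocks face about $\ell$ letters.}
Cut an optimal path for $(X,Y)$ at vertices $(im,y_i)$, where $y_0=0$ and $y_n=s_0nm$. Let $\Delta_i:=y_i-y_{i-1}$, and let $w_i$ be the score of the $i$-th piece. By Lemma~\ref{basic}, with high probability,
$$\sum_i(\alpha m+\beta\Delta_i)-o(n)\le\sum_iw_i\le\sum_im\varphi(\Delta_i/m)+Cn\sqrt{m\ln m}.$$
So the average of $G(\Delta_i/m)$ is at most $C\sqrt{(\ln m)/m}$. By convexity,
$$(x-s_2)_+\le\varepsilon+\varepsilon\,\frac{G(x)}{G(s_2+\varepsilon)}.$$
Hence the average of $(\Delta_i/m-s_2)_+$ is at most $2\varepsilon$ when $m$ is large. Since the average of $\Delta_i/m$ is $s_0>s_2-\varepsilon$, we get
\begin{equation}\label{face}
\sum_i|\Delta_i-\ell|\le C\varepsilon mn.
\end{equation}
Next apply Lemma~\ref{basic}(iii) to the middle part of the path, with a union bound over its endpoints. Together with \eqref{face} and $g(x,y)\le\alpha x+\beta y$, this gives, with high probability,
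\begin{equation}\label{old}
\sum_{i\text{ middle}}(w_i-\alpha m-\beta\ell)\le C\varepsilon mn.
\end{equation}

\smallskip
\emph{Most facing words have a typical ideal partner.}
For a middle block $i$, put
$$R_i:=\sum_W\mu^{\otimes m'}(W)\,r_i(W;Y').$$
Call a word $V$ of length $\ell$ \emph{$i$-good} if there is a word $W$ of length $m'$ with
\begin{equation}\label{good}
r_i(W;Y')\le R_i+\varepsilon m\qquad\text{and}\qquad L(W;V)\ge\bar g(m',\ell)-\varepsilon m.
\end{equation}
The set of $i$-good words is determined by $(X,Y')$. Use the coupling of Lemma~\ref{couple}, together with Hoeffding's inequality in the letters of $W$. This shows that, for every $(X,Y')$, the words which are not $i$-good have $\nu^{\otimes\ell}$-measure at most $e^{-cm}$. Here $c>0$ depends on $\varepsilon$ but not on $m$.

Let $V_i:=Y_{y_{i-1}+1}\ldots Y_{y_{i-1}+\ell}$ and $u:=\lceil\varepsilon n\rceil$. Suppose that there are $2u$ middle blocks for which $\Delta_i\ge\ell/2$ and $V_i$ is not $i$-good. Keeping every second one leaves $u$ blocks whose words $V_i$ occupy disjoint positions. For $t\ge\ell$, the letters $Y_1,\ldots,Y_{s_0nm+\ell}$ are independent of $(X,Y')$. Condition on $(X,Y')$, and take a union bound over the blocks and the starting positions. The probability of this situation is at most
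$$\binom nu\binom{s_0nm+1}{u}e^{-cmu}\le\big(C\varepsilon^{-2}me^{-cm}\big)^u,$$
which tends to zero if $m$ is large. By \eqref{face}, at most $C\varepsilon n$ blocks have $\Delta_i<\ell/2$. So, with high probability, $V_i$ is $i$-good for all but $C\varepsilon n$ middle blocks.

\smallskip
\emph{Replacing a block.}
Keep the optimal alignment outside block $i$, and align $W$ optimally with $Y_{y_{i-1}+1}\ldots Y_{y_i}$. This shows that
$$r_i(W;Y)\ge L(W;V_i)-|\Delta_i-\ell|-w_i.$$
Take $W$ from \eqref{good}, and use Lemma~\ref{response} with Markov's inequality. With high probability, all but $C\varepsilon n$ middle blocks satisfy
$$R_i\ge\bar g(m',\ell)-2\varepsilon m-1-|\Delta_i-\ell|-w_i.$$
For the remaining blocks, this inequality fails by at most $Cm$. Now average over the middle blocks, use \eqref{face} and \eqref{old}, and take expectations. The $R_i$ are bounded, and all have the same mean. We obtain
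\begin{equation}\label{lower}
\E R_i\ge\bar g(m',\ell)-\alpha m-\beta\ell-C\varepsilon m-o(1).
\end{equation}

On the other hand, replacing a block by an iid word leaves the string iid, so
$$\E R_i=F(nm+m'-m,\,s_0nm)-F(nm,\,s_0nm).$$
By Lemma~\ref{basic}(i), each unit increment of $F(\cdot,s_0nm)$ occurring here lies between the difference quotients over the $\lfloor\eta n\rfloor$ steps to its right and to its left. For small fixed $\eta>0$ both quotients tend to $\alpha$, because $\xi$ is interior to the flat cone. Thus $\E R_i\to\alpha(m'-m)$, and \eqref{lower} gives
$$\bar g(m',\ell)\le\alpha m'+\beta\ell+C\varepsilon m.$$
Divide by $m'$, let $m\to\infty$, and then let $\varepsilon\to0$. The result is $\bar g(1,s)\le\alpha+\beta s=g(1,s)$. The reverse inequality always holds, and the endpoints follow by continuity. \qed

\paragraph{Proof of Theorem~\ref{lcs}.}
Here $\bar g(x,y)=\min(x,y)$. Embed an iid word greedily into $Y_1Y_2\ldots$. The successive waiting times are iid, with mean $\sum_a\mu_a\mu_a^{-1}=k$. Hence $\varphi(s)=1$ for $s\ge k$.

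Suppose that $\varphi(s)=1$ for some $s<k$. Since $S(a,b)<1$ for $a\ne b$, Lemma~\ref{basic}(iii) shows that, with high probability, one can delete $o(n)$ letters from $X_1\ldots X_n$ and obtain a subsequence of $Y_1\ldots Y_{\lfloor sn\rfloor}$. There are $e^{o(n)}$ choices of the deleted positions. For each choice the remaining word is iid. By Chernoff's bound for the waiting times, it embeds with probability at most $e^{-cn}$. This is a contradiction.

The same argument applies with the strings exchanged. So $g(x,y)<\bar g(x,y)$ exactly when $1/k<y/x<k$. By Theorem~\ref{general}, the concave function $p\mapsto g(1-p,1+p)$ is not affine on any nondegenerate subinterval of $\{|p|\le(k-1)/(k+1)\}$. It is therefore strictly concave there. \qed

\paragraph{Proof of Theorem~\ref{diag}.}
Let $0\le u\le v$, with $u$ not on the segment from $0$ to $v$. Suppose that $g(u)+g(v-u)=g(v)$. By concavity and homogeneity, $g$ is then linear on the cone spanned by $u$ and $v-u$. Theorem~\ref{general} gives $g(v)=\bar g(v)$, contrary to the assumption.

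By compactness there is thus $\eta>0$ such that
$$g(u)+g(v-u)\le g(v)-4\eta$$
whenever $0\le u\le v$ and $u$ is at distance at least $\varepsilon$ from the segment. Now use Lemma~\ref{basic}(iii), Hoeffding's inequality and a union bound. With probability at least $1-e^{-cn}$, we have $|L(x,y)-g(y-x)|\le\eta n$ for all lattice points $0\le x\le y\le nv$. On this event, and for large $n$, no optimal path visits a point at distance $\varepsilon n$ or more from the segment. The last assertion of the theorem was verified in the previous proof. \qed

\begin{thebibliography}{99}
\bibitem{Al} K.~S. Alexander, Approximation of subadditive functions and convergence rates in limiting-shape results, \emph{Ann. Probab.} 25 (1997), 30--55.
\bibitem{AHM} S.~Amsalu, C.~Houdr\'e and H.~Matzinger, Sparse long blocks and the micro-structure of the longest common subsequences, arXiv preprint, April 2012.
\bibitem{CS} V.~Chv\'atal and D.~Sankoff, Longest common subsequences of two random sequences, \emph{J. Appl. Probab.} 12 (1975), 306--315.
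\bibitem{CGGK} J.~T. Cox, A.~Gandolfi, P.~S. Griffin and H.~Kesten, Greedy lattice animals I: upper bounds, \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.
\bibitem{DL} R.~Durrett and T.~M. Liggett, The shape of the limit set in Richardson's growth model, \emph{Ann. Probab.} 9 (1981), 186--193.
\bibitem{Ga} P.~G\'acs, Compatible sequences and a slow Winkler percolation, \emph{Combin. Probab. Comput.} 13 (2004), 815--856.
\bibitem{HM} C.~Houdr\'e and H.~Matzinger, Closeness to the diagonal for longest common subsequences in random words, \emph{Electron. Commun. Probab.} 21 (2016); arXiv:0911.2031.
\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Differentiability of the shape function in the planar corner growth model, arXiv:2611.33433 (2026).
\bibitem{LMT} J.~Lember, H.~Matzinger and F.~Torres, The rate of the convergence of the mean score in random sequence comparison, \emph{Ann. Appl. Probab.} 22 (2012), 1046--1058.
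\bibitem{Ne} C.~M. Newman, A surface view of first-passage percolation, \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, Birkh\"auser, 1995, 1017--1023.
\bibitem{OA} OpenAI, Strict convexity and differentiability of the planar exponential first-passage limit shape, preprint, September 2026, github.com/openai/math.
\end{thebibliography}
\end{document}
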